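\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\to{\longrightarrow}
\def\D{\Delta}
\def\fpt{\operatorname{fpt}}
\def\lct{\operatorname{lct}}
\def\Tr{\operatorname{Tr}}
\def\modulo{\operatorname{modulo}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakc{\mathfrak{c}}
\def\frakm{\mathfrak{m}}
\def\calJ{\mathcal{J}}
\def\calO{\mathcal{O}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title{The $F$-thresholds of a Schubert determinantal ideal}
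\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-pure thresholds and test ideals of determinantal ideals do not depend on the characteristic. We prove that for Schubert varieties they depend on it in every possible way: up to an affine rescaling that is the same for all primes, the $F$-pure threshold of any homogeneous ideal defined over the integers occurs at a point of a Schubert variety. We also prove that the conjectural agreement of test ideals with multiplier ideals holds on all smooth varieties if and only if it holds for Schubert determinantal ideals.
\end{abstract}

\maketitle

\section{Introduction}
Bounding the ranks of the northwest submatrices of a generic matrix leads to the Schubert determinantal ideals, which provide the local equations of Schubert varieties in flag varieties. We prove that the $F$-thresholds of these ideals are universal: as functions of the characteristic, they reproduce those of an arbitrary homogeneous ideal.

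Takagi and Watanabe~\cite{TW} introduced \emph{$F$-pure thresholds}, and Hara and Yoshida~\cite{HY} the \emph{test ideals} whose first jump these thresholds record; the higher jumps are the $F$-thresholds of Musta\c t\u a, Takagi, and Watanabe~\cite{MTW}. We only need polynomial rings, where one has the following description, see~\cite{BMS}:

\begin{definition}
Let $R$ be a polynomial ring over $\FF_p$, and $I$ an ideal contained in the ideal $\frakm$ generated by the variables. For $q$ a power of $p$, write $I^{[1/q]}$ for the smallest ideal $J$ with $I\subseteq J^{[q]}$. The \emph{test ideal} with exponent $c\ge0$ is
\[
\tau(I^c)=\bigcup_q\big(I^{\lceil cq\rceil}\big)^{[1/q]}\,.
\]
For a nonzero polynomial $g$, set
\[
\nu_I(g,q)=\max\big\{r\in\NN\mid g\in(I^r)^{[1/q]}\big\}\,.
\]
The quotients $\nu_I(g,q)/q$ are nondecreasing in $q$, and at most $\deg g+\dim R$. Their limit is
\[
\fpt(I;g)=\sup\{c\mid g\in\tau(I^c)\}\,.
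\]
If $I$ is homogeneous for some positive grading of the variables, then $\nu_I(1,q)$ is the largest $r$ with $I^r\nsubseteq\frakm^{[q]}$, and $\fpt(I;1)$ is the \emph{$F$-pure threshold} $\fpt(I)$.
\end{definition}

In characteristic zero, define $\lct(I;g)$ as the supremum of those $c$ for which $g$ lies in the multiplier ideal $\calJ(I^c)$; thus $\lct(I;1)$ is the log canonical threshold $\lct(I)$. When $I$ and $g$ are defined over $\ZZ$, Hara and Yoshida~\cite[Theorem~6.8]{HY} proved that, for each fixed $c$,
\begin{equation}
\label{eqn:comparison}
\tau\big((I\modulo p)^c\big)\ =\ \calJ(I^c)\modulo p
\end{equation}
for all $p\gg0$. In particular,
\begin{equation}
\label{eqn:limit}
\lim_{p\to\infty}\fpt(I\modulo p;g)=\lct(I;g)\,.
\end{equation}
The main conjecture of the subject is that there are infinitely many primes $p$ for which~\eqref{eqn:comparison} holds for all $c$ at once; for such primes, the $F$-pure threshold equals the log canonical threshold. See \cite{MTW} and \cite[Conjecture~1.2]{MS}.

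The conjecture has been verified for several classes of ideals; a recent instance is~\cite{Shibuta}. Miller, Singh, and Varbaro~\cite{MSV} computed the $F$-pure thresholds of determinantal ideals, and Henriques and Varbaro~\cite{HV} the test ideals of all sums of products of determinantal ideals of a generic matrix. In both cases the answer is the same for every prime. Schubert determinantal ideals are the natural class to try next, since they share the features used in those computations: they have characteristic-free Gr\"obner bases with square-free initial terms~\cite{KM}, and Schubert varieties are globally $F$-regular in every positive characteristic~\cite{LRT}. A related invariant, the threshold of the maximal ideal in the coordinate ring of a Grassmannian Schubert variety, is computed in~\cite{FM}.

To fix notation, identify permutations with permutation matrices, and let $r_w(i,j)$ be the rank of the northwest $i\times j$ submatrix of $w$. The \emph{Schubert determinantal ideal} $I_w$ is generated, for all $i,j$, by the size $r_w(i,j)+1$ minors of the northwest $i\times j$ submatrix of a generic matrix $X$. Suppose the permutation $v$ is a zero of $I_w$. Let $X_v$ be obtained from $X$ by putting $1$ wherever $v$ has a $1$, and putting $0$ in each position that is below a $1$ in its column or to the right of a $1$ in its row. Under this specialization $I_w$ becomes the \emph{Kazhdan-Lusztig ideal} $I_{w,v}$ of~\cite{WY}. As recalled in Lemma~\ref{lemma:slice}, the number $\fpt(I_{w,v})$ is the $F$-pure threshold of $I_w$ at the point $v$, equivalently, of the corresponding Schubert variety at a torus-fixed point of the flag variety. Our main result is in the spirit of Vakil's Murphy's law~\cite{Vakil}:

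\begin{theorem}
\label{theorem:main}
Let $\fraka$ be an ideal of a polynomial ring over $\ZZ$, generated by forms of positive degree. Then there exist permutations $w$ and $v$, and positive rational numbers $A$ and $B$, such that
\[
\fpt(I_{w,v}\modulo p)\ =\ A+B\,\fpt(\fraka\modulo p)\qquad\text{ for every prime }p\,,
\]
and $\lct(I_{w,v})=A+B\,\lct(\fraka)$.

More generally, given finitely many nonzero forms $g$ over $\ZZ$, one may choose $w$, $v$, and $B$ so that for each $g$ there are a polynomial $g'$ over $\ZZ$ and a rational number $A_g$ with
\[
\fpt(I_{w,v}\modulo p;g')\ =\ A_g+B\,\fpt(\fraka\modulo p;g)
\]
for every prime $p$ that does not divide $g$, and $\lct(I_{w,v};g')=A_g+B\,\lct(\fraka;g)$.
\end{theorem}

The numbers on the left are jumping numbers for the test ideals of the homogeneous prime ideal $I_w$, so these test ideals depend on the characteristic. For example, let $\fraka$ be generated by a cubic form defining an elliptic curve $E$ over $\QQ$. Using the calculation of $\fpt(\fraka\modulo p)$ in~\cite{BS}, at primes of good reduction one has
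\[
\fpt(I_{w,v}\modulo p)=\begin{cases}
\lct(I_{w,v}) & \text{ if $E$ is ordinary at }p,\\
\lct(I_{w,v})-B/p & \text{ if $E$ is supersingular at }p.
\end{cases}
\]
If $E$ has no complex multiplication, the second case occurs for an infinite set of primes of density zero~\cite{Elkies, Serre}. Hence the primes at which the two thresholds of a Schubert variety differ need not be described by congruences.

Theorem~\ref{theorem:main} also shows that the Schubert case of the conjecture is the entire conjecture:

\begin{theorem}
\label{theorem:equivalence}
The following statements are equivalent:
\begin{enumerate}
\item For each permutation $w$, there are infinitely many primes $p$ such that~\eqref{eqn:comparison} holds for $I=I_w$ and all $c\ge0$.
\item For each nonzero ideal on a smooth connected variety over an algebraically closed field of characteristic zero, there is a dense set of reductions to positive characteristic for which the test ideals are the reductions of the multiplier ideals, for all exponents.
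\item Each smooth connected projective variety $V$ over an algebraically closed field of characteristic zero has a dense set of reductions for which Frobenius acts bijectively on $H^{\dim V}(V,\calO_V)$.
\end{enumerate}
\end{theorem}

Statement (3) is the weak ordinarity conjecture; it includes the assertion that every abelian variety over a number field has infinitely many primes of ordinary reduction. The equivalence of (2) and (3) is due to Musta\c t\u a and Srinivas~\cite{MS} and Musta\c t\u a~\cite{Mustata}; what is new here is that (1) implies both. We do not prove these conjectures. Nor do we decide whether the \emph{first} jumping number of $I_w$, that is, its $F$-pure threshold at the zero matrix, can depend on the characteristic.

\section{The reductions}

We first pass from an arbitrary homogeneous ideal to one generated by minors of a triangular matrix. For a polynomial ring over $\FF_p$, let $\Tr_q$ be the linear map with
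\[
\Tr_q\Big(\prod_i x_i^{qe_i+q-1}\Big)=\prod_i x_i^{e_i}
\]
that kills all other monomials. Then $I^{[1/q]}=\Tr_q(I)$. Equivalently, if generators of $I$ are written as $\sum_\mu c_\mu^q\mu$, with $\mu$ running over the monomials having all exponents less than $q$, then the $c_\mu$ generate $I^{[1/q]}$, see~\cite[Proposition~2.5]{BMS}.

\begin{lemma}
\label{lemma:operations}
Let $I=(f_1,\dots,f_l)\subseteq\frakm$, where the $f_i$ are homogeneous for a positive grading of the variables of $R$. Let $g\neq0$, set $c=\fpt(I;g)$, and let $y,y'$ be new variables.
\begin{enumerate}
\item For $k\ge1$, one has $\fpt\big((f_1^k,\dots,f_l^k);g\big)=c/k$.
\item One has $\fpt(IR[y];g)=c$ and $\fpt\big(IR[y]+(y);g\big)=c+1$.
\item Substituting $yy'$ for one of the variables, in both $I$ and $g$, does not change $c$.
\item If $J=(yf_1,f_2,\dots,f_l)$, then $\fpt(J;y^eg)=c$ for each integer $e\ge c$. If $g=1$, this holds for $e=0$ as well.
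\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $I^{k(r+l)}\subseteq(f_1^k,\dots,f_l^k)^r\subseteq I^{kr}$. For (2), note that
\begin{equation}
\label{eqn:root}
\big(y^jI^rR[y]\big)^{[1/q]}\ =\ y^{\lfloor j/q\rfloor}(I^r)^{[1/q]}R[y]\,.
\end{equation}
Setting $y=0$ shows that the two ideals in (2) have $\nu$-invariants $\nu_I(g,q)$ and $\nu_I(g,q)+q-1$ respectively. The substitution in (3) is faithfully flat, and takes distinct monomials with exponents less than $q$ to distinct monomials of the same kind, so it commutes with $(-)^{[1/q]}$.

In (4), the inclusion $J\subseteq IR[y]$ gives $\nu_J(y^eg,q)\le\nu_I(g,q)$ for each $e\ge0$. Let $r=\nu_I(g,q)$. If $e\ge c$, then $r\le eq$, so $y^{eq}I^r\subseteq J^r$, and~\eqref{eqn:root} gives the reverse inequality. If $g=1$, then some product $\prod f_i^{r_i}$ with $\sum r_i=r$ lies outside $\frakm^{[q]}$. This forces $r_1<q$, so $y^{r_1}\prod f_i^{r_i}$ is an element of $J^r$ that lies outside $(\frakm,y)^{[q]}$.
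\end{proof}

The next lemma is the Clifford algebra construction of Backelin and Herzog~\cite{BH}; we include the argument since it is needed over $\ZZ$.

\begin{lemma}
\label{lemma:linear}
If $f$ is a form of degree $d\ge1$ over $\ZZ$, then some positive power of $f$ is, up to sign, the determinant of a matrix of linear forms over $\ZZ$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity. We claim that there is a matrix $M$ of linear forms over $\ZZ[\zeta]$, of size divisible by $d$, such that $M^d$ is the scalar matrix $f$. If $f$ is a product of $d$ linear forms, use these as the nonzero entries of a cyclic permutation matrix. Next, choose $d\times d$ matrices $P,Q$ over $\ZZ[\zeta]$ with $P^d=Q^d=1$ and $PQ=\zeta QP$. If $M_1$ and $M_2$ work for $f_1$ and $f_2$, then
\[
M_1\otimes1\otimes P\ +\ 1\otimes M_2\otimes Q
\]
works for $f_1+f_2$, as the intermediate Gaussian binomial coefficients vanish at $\zeta$. This proves the claim. Representing elements of $\ZZ[\zeta]$ by integer matrices, we may take $M$ over $\ZZ$. If it has size $kd$, then $\det M=\pm f^k$.
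\end{proof}

\begin{notation}
\label{notation:Z}
Let $Z$ be the $n\times n$ matrix whose $(r,c)$ entry is a variable $z_{rc}$ if $r+c\le n$, is $1$ if $r+c=n+1$, and is $0$ otherwise. We grade $\ZZ[Z]$ by
\[
\deg z_{rc}=n+1-r-c\,,
\]
so that all minors of $Z$ are homogeneous. A minor is \emph{solid} if its rows are consecutive and its columns are consecutive.
\end{notation}

\begin{proposition}
\label{prop:solid}
Let $\fraka$ and the finitely many forms $g$ be as in Theorem~\ref{theorem:main}. For some $n$, there are an ideal $\frakb$ generated by nonconstant solid minors of $Z$, positive integers $c$ and $k$, and homogeneous elements $g'\in\ZZ[Z]$, such that
\[
\fpt(\frakb\modulo p;g')\ =\ c+\frac1k\fpt(\fraka\modulo p;g)
\]
whenever $p$ does not divide $g$. If $g=1$, then $g'=1$.
\end{proposition}

\begin{proof}
We modify $\fraka$ and $g$ by changes of coordinates and by the operations of Lemma~\ref{lemma:operations}. Since $\fpt(I;g)\le\deg g+\dim R$, the exponents $e$ in part (4) can be chosen independently of $p$; we take $e=0$ when $g=1$.

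Let $\fraka=(f_1,f_2,\dots)\subseteq\ZZ[x_1,\dots,x_d]$. By Lemma~\ref{lemma:linear} and taking block sums, there are matrices of linear forms $M_\alpha$ with $\det M_\alpha=\pm f_\alpha^k$ for a common $k$. Choose a finite list of linear forms $\ell_1,\ell_2,\dots$, repetitions allowed, that begins with $x_1,\dots,x_d$, contains each entry of each $M_\alpha$, and has the property that for $i>d$,
\[
\ell_i=-\sum_{j\in S_i}\ell_j\qquad\text{ for some subset }S_i\subseteq\{1,\dots,i-1\}\,.
\]
This is possible, since such steps produce zero, negatives, duplicates, and sums. Introduce variables $x_i$ for $i>d$. For each $\alpha$, introduce variables $s_\rho$, $s'_\kappa$, and $u_{\rho\kappa}$ for the rows $\rho$, the columns $\kappa$, and the entries of $M_\alpha$, and write the $(\rho,\kappa)$ entry of $M_\alpha$ as $\ell_{i(\rho,\kappa)}$. Let $\frakc$ be the ideal generated by
\begin{equation}
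\label{eqn:generators}
x_i+\sum_{j\in S_i}x_j\quad(i>d)\,,\qquad u_{\rho\kappa}-s_\rho x_{i(\rho,\kappa)}s'_\kappa\,,\qquad\det(u_{\rho\kappa})\,,
\end{equation}
with one determinant for each $\alpha$. The generators of the first two kinds, together with $x_1,\dots,x_d$ and the $s_\rho,s'_\kappa$, form a system of coordinates. Modulo these generators, the determinants are $\pm f_\alpha^k\prod s_\rho\prod s'_\kappa$. Thus $\frakc$ is obtained from $\fraka$ by operations (1), (4), and~(2). Next, substitute $x_i=y_iy_i'$ for all $i$, which is operation (3).

The generators~\eqref{eqn:generators} are now minors of an upper unitriangular matrix $U$ whose entries above the diagonal are zeros and distinct variables. To see this, index $U$ by the ordered set $V$ consisting of all the $\rho$, then an element $a$, then elements $b_1,b_2,\dots$, then an element $a'$, and then all the $\kappa$. The nonzero entries above the diagonal are
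\[
U_{\rho a}=s_\rho\,,\quad U_{ab_i}=y_i\,,\quad U_{b_ia'}=y_i'\,,\quad U_{a'\kappa}=s'_\kappa\,,\quad U_{\rho\kappa}=u_{\rho\kappa}\,,
\]
the last when $\rho$ and $\kappa$ belong to the same $M_\alpha$. For a nonempty set $T$ of elements $b_j$, the minor with rows $\{a\}\cup T$ and columns $T\cup\{a'\}$ is $\pm\sum_{b_j\in T}y_jy_j'$. The minor with rows $\rho,a,b_i,a'$ and columns $a,b_i,a',\kappa$ is $s_\rho y_iy_i's'_\kappa-u_{\rho\kappa}$. The determinants $\det(u_{\rho\kappa})$ are evidently minors.

It remains to make these minors $F_1,\dots,F_l$ solid. Enlarge the index set to
\[
V_l<\dots<V_1<V<V_1'<\dots<V_l'\,,
\]
where $V_j$ has one element for each column of $U$ not used by $F_j$, and $V_j'$ has one element for each row of $U$ not used by $F_j$. Extend $U$ to a unitriangular matrix by giving each row in $V_j$ a new variable in the corresponding column, and each column in $V_j'$ a new variable in the corresponding row; the other new off-diagonal entries are zero. Consider the solid minor with rows and columns
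\[
V_j\cup\dots\cup V\cup\dots\cup V'_{j-1}\qquad\text{and}\qquad V_{j-1}\cup\dots\cup V\cup\dots\cup V'_j
\]
respectively. For $i<j$, the columns in $V_i$ and the rows in $V_i'$ contain only their diagonal entry $1$. Expanding along these, and then along the rows in $V_j$ and the columns in $V_j'$, we see that the minor equals $\pm F_j$ times the product of the new variables attached to $V_j$ and $V_j'$. Passing to these $l$ solid minors is thus a succession of operations (4).

Lastly, replace each zero above the diagonal by a new variable, and adjoin that variable to the ideal; this is operation (2). Reversing the order of the columns gives the matrix $Z$ and the ideal $\frakb$. The form $g$ has become a monomial times $g(y_1y_1',\dots,y_dy_d')$, and this is homogeneous since the products $y_iy_i'$ have the same degree.
\end{proof}

\section{The computations}

We will place $Z$ inside a much larger matrix $X_v$, whose other variables form large generic blocks. Rank conditions on these blocks determine a weight for each of their variables, and each solid minor is then detected by one further rank condition. Two known results are used. The first is \cite[Proposition~3.3 and Lemma~3.10]{Fulton}, in the case where the essential set of $w$ lies on a grid:

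\begin{theorem}[Fulton]
\label{theorem:Fulton}
Divide the rows and the columns of a permutation $w$ into consecutive blocks, and suppose that within each row block, and within each column block, the $1$'s run from northwest to southeast. Over any field, $I_w$ is prime, and is generated by the minors that come from those $(i,j)$ for which $i$ ends a row block and $j$ ends a column block.
\end{theorem}

The second is a consequence of \cite[Theorem~1.3]{Bruns}, as formulated in \cite[Theorem~2.1]{MSV}. The idea of applying it to products of minors that run along the diagonals of a matrix is from~\cite{MSV} as well.

\begin{theorem}[Bruns]
\label{theorem:Bruns}
Let $I_t$ be generated by the size $t$ minors of a generic matrix over a field. A product of at most $r$ minors, of total degree $tr$, lies in the integral closure $\bar{I_t^r}$.
\end{theorem}

Given a function $\lambda$ from the rows of $X_v$ to an abelian group, assign to the variable in position $(\rho,\kappa)$ the degree $\lambda(\rho)-\lambda(\rho')$, where $\rho'$ is the row of the $1$ in column $\kappa$. We call this the \emph{grading given by $\lambda$}. All minors of $X_v$ are homogeneous for it, and if $\lambda$ is integer-valued and strictly decreasing, it is a positive grading. The following is a standard consequence, compare \cite[Lemma~A.4]{KL}:

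\begin{lemma}
\label{lemma:slice}
The test ideals, and in characteristic zero the multiplier ideals, of $I_{w,v}$ are obtained from those of $I_w$ by specializing $X$ to $X_v$. In particular, $\fpt(I_{w,v})$ and $\lct(I_{w,v})$ are the thresholds of $I_w$ at the point $v$.
\end{lemma}

\begin{proof}
Consider the map $(b,x,b')\longmapsto bxb'$, where $b$ and $b'$ are invertible lower and upper triangular matrices, and $x$ is a matrix of the shape $X_v$. Its differential at $(1,v,1)$ is surjective. The map is equivariant for the triangular groups, and for the action of the multiplicative group defined by a positive grading as above, which contracts each $x$ to $v$. It is therefore smooth. The ideal $I_w$ pulls back to the extension of $I_{w,v}$, and test ideals and multiplier ideals on smooth varieties commute with smooth pullback. Now set $b=b'=1$.
\end{proof}

\begin{notation}
\label{notation:reduced}
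In a northwest submatrix of $X_v$, call a row or column \emph{free} if it contains no~$1$. The $1$'s span a square submatrix that is unitriangular up to a permutation; its Schur complement, indexed by the free rows and columns, is the \emph{reduced matrix}. If there are $e$ ones, then the size $e+t$ minors of the submatrix generate the same ideal as the size $t$ minors of the reduced matrix. Writing $x_{\rho\kappa}$ for the variables of $X_v$, the $(\rho,\kappa)$ entry of the reduced matrix is
\begin{equation}
\label{eqn:paths}
x_{\rho\kappa}+\sum\pm\,x_{\rho\kappa_1}x_{\rho_1\kappa_2}\cdots x_{\rho_j\kappa}\,,
\end{equation}
where $j\ge1$ and the $(\rho_i,\kappa_i)$ are positions of $1$'s of the submatrix.

Fix nonconstant solid minors $\D_1,\dots,\D_l$ of $Z$, generating an ideal $\frakb$. Extend the list to $\D_1,\dots,\D_m$ by appending all the variables $z_{rc}$, and set $\varepsilon_s=1$ for $s\le l$, and $\varepsilon_s=0$ for $s>l$. Let $(r_s,c_s)$ be the southeast corner of $\D_s$. The matrix $Z$ has the form $X_v$, so its northwest $r_s\times c_s$ submatrix has a reduced matrix $Y_s$. This is indexed by the first $i_s$ rows and the first $j_s$ columns, where
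\[
i_s=\min\{r_s,n-c_s\}\,,\qquad j_s=\min\{c_s,n-r_s\}\,,\qquad i_s+j_s\le n\,.
\]
Being nonconstant, $\D_s$ uses all rows and columns of that submatrix that are not free. Hence it is, up to sign, the minor of $Y_s$ on the last $d_s$ rows and columns, for some $d_s\ge1$.

The $(r,c)$ entry of $Y_s$ has degree $n+1-r-c$. A size $d$ minor $\Gamma$ of $Y_s$ therefore has degree at least $d(n-i_s-j_s+d)$, with equality only for the last $d$ rows and columns. It follows that for all $d\ge0$,
\begin{equation}
\label{eqn:convex}
\deg\Gamma-d(n-i_s-j_s+2d_s)+d_s^2\ \ge\ (d-d_s)^2\ \ge\ 0\,,
\end{equation}
and that the integer on the left vanishes only for the minor $\pm\D_s$ just described.
\end{notation}

\begin{notation}
\label{notation:v}
We now define $v$. Set $D=3mn$, and let $L$ be a large integer. Choose bijections
\[
h\colon\{1,\dots,m\}\to\{2,4,\dots,2m\}\qquad\text{and}\qquad k\colon\{1,\dots,m\}\to\{1,\dots,m\}
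\]
such that $c_s$ is a nondecreasing function of $h(s)$, and $r_s$ of $k(s)$. The rows of $v$ from top to bottom, and its columns from left to right, are divided into blocks
\[
H_{2m},\dots,H_0,\ R_1,\dots,R_{m+1}\qquad\text{and}\qquad K_m,\dots,K_0,\ C_1,\dots,C_{2m+1}
\]
respectively. Each $H_h$ and each $K_k$ has size $L$. For $h$ odd, the last $D$ rows of $H_h$ are called \emph{late}. The other blocks are as follows, each indicated group of $1$'s forming an identity matrix:
\begin{itemize}
\item $R_k$ consists of $L$ rows with $1$'s in $K_{k-1}$, followed by some \emph{special} rows;
\item for $h$ even, $C_h$ consists of $L-D$ columns, with $1$'s in the rows of $H_{h-1}$ that are not late;
\item for $h$ odd, $C_h$ consists of $L$ columns with $1$'s in $H_{h-1}$, followed, if $h\ge3$, by $D$ columns with $1$'s in the late rows of $H_{h-2}$, followed by some \emph{special} columns.
\end{itemize}
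There are $n$ special rows and $n$ special columns, and their $1$'s lie on the antidiagonal of the submatrix that they span. They are distributed so that, for each $s$, exactly $r_s$ special rows lie in $R_1\cup\dots\cup R_{k(s)}$, and exactly $c_s$ special columns lie in $C_1\cup\dots\cup C_{h(s)}$.

The special rows and columns of $X_v$ span a copy of $Z$. The remaining variables, which we call \emph{auxiliary}, fill out the \emph{generic blocks}
\[
H_h\times K_k\,,\qquad H_h\times C_{h'}\quad(1\le h'\le h)\,,\qquad R_{k'}\times K_k\quad(1\le k'\le k)\,.
\]
The sides of each generic block have lengths between $L-D$ and $L+D+n$. For a row block $P$ and a column block $Q$, let $X(P,Q)$ be the reduced matrix of the northwest submatrix of $X_v$ that ends with $P$ and $Q$.
\end{notation}

\begin{example}
The smallest case is $n=2$ and $l=0$, so that $m=1$ and $\D_1=z_{11}$. Writing $\mathbf{1}$ for an identity matrix and $*$ for a matrix of variables, and omitting zeros, $X_v$ is
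\[
\begin{array}{c|c|c|cc|c|ccc|}
&K_1&K_0&\multicolumn{2}{c|}{C_1}&C_2&\multicolumn{3}{c|}{C_3}\\ \hline
H_2&*&*&*&*&*&\mathbf{1}&&\\ \hline
H_1&*&*&*&*&\mathbf{1}&&&\\
&*&*&*&*&&&\mathbf{1}&\\ \hline
H_0&*&*&\mathbf{1}&&&&&\\ \hline
R_1&*&\mathbf{1}&&&&&&\\
&*&&&z_{11}&&&&1\\ \hline
R_2&\mathbf{1}&&&&&&&\\
&&&&1&&&&\\ \hline
\end{array}
\]
The rows of $X(R_1,C_2)$ are those of $H_2$, the late rows of $H_1$, and the first special row. Its columns are those of $K_1$ and the first special column.
\end{example}

\begin{notation}
\label{notation:weights}
Let $\delta$ be a small positive rational number, and set
\[
\eta_s=\delta(n-i_s-j_s+2d_s)\,.
\]
Put $a_0=b_0=1/8$. For $1\le k\le m$, put $a_{2k}=b_k=k$. The numbers $a_1,a_3,\dots,a_{2m-1}$ are defined by requiring, for $h=h(s)$ and $k=k(s)$, that
\begin{equation}
\label{eqn:tuning}
D(a_h-a_{h-1}+\eta_s)\ =\ i_sb_k+j_sa_h-\delta d_s^2+\delta\varepsilon_s\,.
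\end{equation}
At $\delta=0$, this gives $0<a_h-a_{h-1}\le1/3$. Set
\[
u(h,k)=\begin{cases}
a_h+b_k-\eta_s & \text{ if }\quad(h,k)=(h(s),k(s)),\\
a_h+b_k-2\eta_s & \text{ if }\quad(h,k)=(h(s)-1,k(s)),\\
a_h+b_k & \text{ otherwise}.
\end{cases}
\]
We take $\delta$ so small that $a_h$ and $u(h,k)$ are strictly increasing in their indices, and that $2\eta_s<1/8$; in particular, $u(h,k)>\max\{a_h,b_k\}$. Give the variables positive \emph{weights}: those in $H_h\times K_k$ have weight $u(h,k)$, those in $H_h\times C_{h'}$ have weight $a_h$, those in $R_{k'}\times K_k$ have weight $b_k$, and $z_{rc}$ has weight $\delta\deg z_{rc}$. The \emph{order} of a polynomial is the least weight of its terms, and its \emph{initial form} is the sum of the terms of that weight.

Let $N$ be a large integer such that all $N/a_h$, $N/b_k$, and $N/u(h,k)$ are integers. Set $t(P,Q)=1$ if $P=R_{m+1}$ or $Q=C_{2m+1}$, and otherwise
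\begin{align*}
t(H_h,K_k)&=N/u(h,k)\,,\\
t(R_{k'},K_k)&=N/b_{\max\{k,k'\}}\,,\\
t(H_h,C_{h'})&=N/a_{\max\{h,h'\}}+\begin{cases}D&\text{ if $h'$ is even and }h'>h,\\0&\text{ otherwise},\end{cases}\\
t(R_k,C_h)&=N/u(h,k)+\begin{cases}i_s+j_s&\text{ if }(h,k)=(h(s),k(s)),\\n+D&\text{ otherwise}.\end{cases}
\end{align*}
The constants are chosen in the order $\delta$, $N$, $L$. None of them depends on a prime, and the function $t$ does not depend on $L$.
\end{notation}

An arbitrary collection of northwest rank conditions defines a reducible variety. The conditions prescribed by $t$, however, define a single Schubert variety:

\begin{lemma}
\label{lemma:w}
If $\delta$ is small enough, and then $N$ and $L$ are large enough, there is a permutation $w$ such that $v$ is a zero of $I_w$ and, over any field, $I_{w,v}$ is generated by the size $t(P,Q)$ minors of the matrices $X(P,Q)$.
\end{lemma}

\begin{proof}
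Let $P^-$ and $Q^-$ denote the blocks preceding $P$ and $Q$, with the convention that $t=1$ if either argument does not exist. Set
\[
\partial(P,Q)=t(P,Q)-t(P^-,Q)-t(P,Q^-)+t(P^-,Q^-)\,,
\]
and let $e(P,Q)$ be $\partial(P,Q)$ plus the number of $1$'s of $v$ in $P\times Q$. We claim that $e(P,Q)\ge0$.

Each of $H_{h-1}\times C_h$ and $R_k\times K_{k-1}$ contains at least $L-D$ ones, so for these the claim holds once $L$ is large. For the other pairs $(H_h,C_{h'})$ with $h'\ge2$, and $(R_{k'},K_k)$ with $k'\ge2$, the definition of $t$ gives $\partial=0$, with one exception: if $h'$ is odd and $h=h'-2$, then $\partial=-D$. In that case $H_h\times C_{h'}$ contains the $D$ ones of the late rows.

For each remaining pair, $\partial=N\theta+\theta'$, where $\theta$ and $\theta'$ do not depend on $N$, and $\theta$ is continuous in $\delta$. It suffices to check that $\theta>0$ at $\delta=0$. For the pair $(R_1,C_1)$,
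\[
\theta=\frac1{a_1+b_1}-\frac1{a_1}-\frac1{b_1}+\frac1{a_0+b_0}\ >\ -\frac32-1+4\ >\ 0\,.
\]
In the other cases, with $a_{2m+1}=b_{m+1}=\infty$, one has
\[
\theta=\frac1{a+b}-\frac1{a'+b}-\frac1{a+b'}+\frac1{a'+b'}\,,
\]
where
\[
(a,a';b,b')=\begin{cases}
(a_h,a_{h+1};\,b_k,b_{k+1})&\text{ for }(H_h,K_k),\\
(a_h,a_{h+1};\,0,b_0)&\text{ for }(H_h,C_1),\quad h\ge1,\\
(0,a_0;\,b_k,b_{k+1})&\text{ for }(R_1,K_k),\quad k\ge1,\\
(a_{h-1},a_h;\,b_{k-1},b_k)&\text{ for }(R_k,C_h),\quad(h,k)\neq(1,1),
\end{cases}
\]
and $a_0$ and $b_0$ are to be read as $0$ in the last line. Since $a<a'$ and $b<b'$ and $a+b>0$, the strict convexity of $1/x$ gives $\theta>0$. This proves the claim.

As $t=1$ along the boundary of the grid, the row and column sums of $\partial$ vanish, so those of $e$ are the sizes of the blocks. Hence there is a permutation $w$ with $e(P,Q)$ ones in $P\times Q$, and after sorting within blocks it is as in Theorem~\ref{theorem:Fulton}. At the southeast corner of $P\times Q$, telescoping gives $r_w=r_v+t(P,Q)-1$. The lemma now follows from Theorem~\ref{theorem:Fulton} and Notation~\ref{notation:reduced}.
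\end{proof}

In the next two statements, we work in the polynomial ring $S=\FF_p[X_v]$, for an arbitrary prime $p$, and write $I$ for $I_{w,v}$.

\begin{lemma}
\label{lemma:weights}
Fix a positive integer $M$. For $N$ and then $L$ large enough, the following hold:
\begin{enumerate}
\item Each element of $I$ is a linear combination of monomials of weight at least $N$, and of products $\D_s\mu$ of weight at least $N-\delta$, where $s\le l$ and $\mu$ is a monomial.
\item For $1\le s\le m$ and $1\le e\le M$, there is an element $f_{se}\in I$ whose initial form is $\D_s\varphi_{se}$, of weight $N-\delta\varepsilon_s$. Here the $\varphi_{se}$ are nonzero polynomials in pairwise disjoint sets of auxiliary variables, their monomials are square-free, and their degrees do not depend on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $a(\rho)=a_h$ if $\rho\in H_h$, and $a(\rho)=0$ for the other rows; set $b(\kappa)=b_k$ if $\kappa\in K_k$, and $b(\kappa)=0$ for the other columns. Each variable in row $\rho$ has weight at least $a(\rho)$, and each variable in column $\kappa$ has weight at least $b(\kappa)$. Looking at first and last factors, each product in the sum in~\eqref{eqn:paths} has weight at least $a(\rho)+b(\kappa)$, and strictly more if $a(\rho)$ or $b(\kappa)$ is zero. Thus, if $x_{\rho\kappa}$ is auxiliary, the order of the entry~\eqref{eqn:paths} is the weight of $x_{\rho\kappa}$. Moreover, its initial form is $x_{\rho\kappa}$, except possibly in the blocks $H_h\times K_k$ with $u(h,k)=a_h+b_k$.

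We check (1) for the generators in Lemma~\ref{lemma:w}. The matrix $X(P,Q)$ is empty if $P=R_{m+1}$ or $Q=C_{2m+1}$. The entries of $X(H_h,K_k)$ have order at least $u(h,k)$, and those of $X(R_{k'},K_k)$ have order at least $b_{\max\{k,k'\}}$. The entries of $X(H_h,C_{h'})$ have order at least $a_{\max\{h,h'\}}$, apart from $D$ late rows, which are present only if $h'$ is even and $h'>h$. So in these cases the size $t(P,Q)$ minors have order at least $N$.

The rows of $X(R_k,C_h)$ are those of $H_{h'}$ for $h'\ge h$, the late rows of $H_{h-1}$ if $h$ is even, and some special rows. Its columns are those of $K_{k'}$ for $k'\ge k$, and some special columns. The free special rows and columns number at most $n$ in all. Hence each term in the expansion of a minor of size $N/u(h,k)+n+D$ involves at least $N/u(h,k)$ entries of order at least $u(h,k)$, and the minor has order at least $N$.

The case that remains is $(h,k)=(h(s),k(s))$. Write $i,j,\eta$ for $i_s,j_s,\eta_s$, and set
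\[
t=t(R_k,C_h)=\frac{N}{a_h+b_k-\eta}+i+j\,.
\]
The special rows and columns of $X(R_k,C_h)$ span the matrix $Y_s$. Indeed, the auxiliary variables in the blocks $R_{k'}$ all lie in the columns $K_0\cup\dots\cup K_m$, and the rows with $1$'s in these columns have no variables elsewhere; so a product in~\eqref{eqn:paths} that starts in a special row, and uses an auxiliary variable, cannot end in a special column.

Label the special rows of $X(R_k,C_h)$ by $\eta$, the late rows of $H_{h-1}$ by $a_{h-1}-\eta$, and all other rows by $a_h$; these three labels are in increasing order. Label the special columns by $0$, and all other columns by $b_k-\eta$. The order of each entry outside $Y_s$ is at least the sum of its row and column labels. Equality holds precisely for the entries in
\begin{equation}
\label{eqn:tight}
\big(H_h\cup\{\text{late rows of }H_{h-1}\}\cup\{\text{special rows}\}\big)\times K_k
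\quad\text{and}\quad H_h\times\{\text{special columns}\}\,,
\end{equation}
and each of these has the corresponding variable as its initial form. The labels of the rows and columns of a size $t$ minor add up to at least
\begin{align*}
i\eta+D(a_{h-1}-\eta)&+(t-i-D)a_h+(t-j)(b_k-\eta)\\
&=\ N+ib_k+ja_h-D(a_h-a_{h-1}+\eta)\\
&=\ N+\delta d_s^2-\delta\varepsilon_s\,,
\end{align*}
using~\eqref{eqn:tuning}. Expand this minor as a sum of products $\pm\Gamma\Gamma'$, where $\Gamma$ is a minor of $Y_s$ of size $d\ge0$, and $\Gamma'$ is the complementary minor, computed after replacing $Y_s$ by zero. The labels of $\Gamma$ add up to $d\eta$, so $\Gamma\Gamma'$ has order at least
\[
N-\delta\varepsilon_s+\big(\delta\deg\Gamma-d\eta+\delta d_s^2\big)\,.
\]
By~\eqref{eqn:convex}, the expression in parentheses is zero for $\Gamma=\pm\D_s$, and is at least $\delta$ for every other $\Gamma$. This proves (1).

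For (2), take the minor that uses the $i$ special rows, the $D$ late rows of $H_{h-1}$, and the $j$ special columns, along with $t-i-D$ chosen rows of $H_h$ and $t-j$ chosen columns of $K_k$. Its part of weight $N-\delta\varepsilon_s$ is $\pm\D_s\varphi$, where $\varphi$ is the minor complementary to $\D_s$ in the matrix that has variables in the positions~\eqref{eqn:tight}, and zeros elsewhere. The only zeros in the matrix of $\varphi$ are in its $j-d_s$ special columns, outside the rows from $H_h$. Since $t-i-D\ge j$ for $N$ large, $\varphi$ is nonzero. For $L$ large, we can make $M$ choices with disjoint sets of rows of $H_h$ and disjoint sets of columns of $K_k$. The resulting polynomials $\varphi$ have no variables in common; nor do those for different $s$, as the maps $h$ and $k$ are injective and $h$ takes even values.
\end{proof}

\begin{proposition}
\label{prop:formula}
Fix a positive integer $\gamma$. For $L$ large enough, independently of $p$, each nonzero homogeneous $g\in\FF_p[Z]$ of degree at most $\gamma$ satisfies
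\[
\fpt(I;g)\ =\ \frac{W+\delta\deg g+\delta\fpt(\frakb;g)}{N}\,,
\]
where $W$ is the sum of the weights of the variables of $X_v$.
\end{proposition}

\begin{proof}
Fix $q$, and set
\[
\nu=\nu_\frakb(g,q)\qquad\text{and}\qquad\omega=q\delta\deg g+(q-1)W\,.
\]
The map $\Tr_q$ on $S$ takes elements of weight $\omega'$ to elements of weight $(\omega'-(q-1)W)/q$, so $\omega$ is the weight that corresponds to that of $g$.

Suppose $g\in\Tr_q(I^r)$. By Lemma~\ref{lemma:weights}(1), each element of $I^r$ is a linear combination of products $\D_1^{e_1}\cdots\D_l^{e_l}\mu$ of weight at least $rN-\delta\sum e_s$, where $\mu$ is a monomial. So $g$ is a linear combination of the images of such products of weight $\omega$, and for these $\delta\sum e_s\ge rN-\omega$. Hence $g\in(\frakb^eS)^{[1/q]}$ for some $e\ge(rN-\omega)/\delta$. By~\eqref{eqn:root}, one has $e\le\nu$, and therefore
\begin{equation}
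\label{eqn:upper}
\nu_I(g,q)\ \le\ \frac{\omega+\delta\nu}{N}\,.
\end{equation}

We show that this is sharp up to a constant independent of $q$. Since $\D_{l+1},\dots,\D_m$ are the variables of $Z$, in the ring $\FF_p[Z]$ we may write $g$ as a linear combination of elements $\Tr_q(\D)$, where
\[
\D=\D_1^{e_1}\cdots\D_m^{e_m}\,,\qquad e_1+\dots+e_l=\nu\,,\qquad\deg\D=q\deg g+(q-1)\sum\deg z_{rc}\,.
\]
Fix one such $\D$. With $M=2(\gamma+n^3)$, one has $e_s\le\deg\D\le M(q-1)$. Form a product of the elements $f_{se}$ of Lemma~\ref{lemma:weights}(2) that has $e_s$ factors with first index $s$, for each $s$, and in which no $f_{se}$ occurs more than $q-1$ times. This product $F_0$ lies in $I^{e_1+\dots+e_m}$. Its initial form is $\D\Phi$, of weight $N\sum e_s-\delta\nu$, where $\Phi$ is the corresponding product of the $\varphi_{se}$.

Choose a term order on the auxiliary variables for which the leading monomial of each minor of a generic block is its main diagonal. The leading monomial $\theta$ of $\Phi$ has all exponents at most $q-1$. For each generic block $G$, there is thus a monomial $\theta_G$ in the variables of $G$ such that
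\[
\theta\prod_G\theta_G\ =\ \prod_{x\text{ auxiliary}}x^{q-1}\,.
\]
If $G$ has size $\alpha\times\beta$, then $\deg\theta_G\ge(q-1)(\alpha\beta-\sigma)$, where $\sigma=\sum\deg\varphi_{se}$ does not depend on $L$; here the auxiliary variables have degree one. Write the weight of the variables of $G$ as $N/t_G$. Then $I$ contains the size $t_G$ minors of $G$, because $G$ is a submatrix of $X(H_h,K_k)$, $X(H_h,C_h)$, or $X(R_k,K_k)$, and the corresponding northwest submatrices of $X_v$ have no $1$'s. For $L$ large, $\alpha\beta-\sigma\ge t_G(\alpha+\beta)$, so that
\[
r_G=\lfloor\deg\theta_G/t_G\rfloor\ \ge\ (q-1)(\alpha+\beta)\,.
\]
Take a divisor of $\theta_G$ of degree $t_Gr_G$. Its part on each of the $\alpha+\beta-1$ diagonals of $G$ is a product of at most $q-1$ square-free monomials, and each of these is the leading monomial of a minor. By Theorem~\ref{theorem:Bruns}, the product of all these minors lies in $\bar{I^{r_G}}$. Multiplying by the remaining factor of $\theta_G$, we obtain a form $\Theta_G\in\bar{I^{r_G}}$ in the variables of $G$, with leading monomial $\theta_G$.

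Set $F=F_0\prod_G\Theta_G$ and $r=\sum e_s+\sum r_G$, so that $F\in\bar{I^r}$. The initial form of $F$ is $\D\Psi$, where $\Psi=\Phi\prod\Theta_G$ has leading monomial $\prod x^{q-1}$; rescale $F$ so that its coefficient is~$1$. All terms of $\Psi$ have the same weight, so the trace of $\Psi$ in the auxiliary variables is~$1$. It follows that $F$ has order $\omega$, and that
\[
\Tr_q(F)\ =\ \Tr_q(\D)+\text{terms of higher weight}\,,
\]
the trace on the right being that of $\FF_p[Z]$. Moreover,
\[
\omega\ \le\ N\sum e_s-\delta\nu+N\sum_G(r_G+1)\,,
\]
so $r$ is at least $(\omega+\delta\nu)/N$ minus the number of generic blocks. The Brian\c con-Skoda theorem \cite[Theorem~5.4]{HH} provides an integer $c_0$ with $\bar{I^{j+c_0}}\subseteq I^j$ for all $j\ge0$. Taking the linear combination over the various $\D$, we conclude that there is a constant $c_1$, independent of $q$, and an integer $r'\ge(\omega+\delta\nu)/N-c_1$, such that
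\[
g+\text{terms of higher weight}\ \in\ (I^{r'})^{[1/q]}\,.
\]

To remove the higher terms, use the $\ZZ^2$-grading given by the function $\lambda$ that equals $(h+1,0)$ on $H_h$, equals $(-k,0)$ on the rows of $R_k$ that are not special, and equals $(0,-i)$ on the $i$-th special row. The degree of each auxiliary variable has positive first coordinate, and $z_{rc}$ has degree $(0,\deg z_{rc})$. Thus the monomials of degree $(0,\deg g)$ all have the same weight as $g$. Since $I$ is homogeneous for this grading, so is $(I^{r'})^{[1/q]}$, and hence it contains $g$. This gives
\[
\nu_I(g,q)\ \ge\ \frac{\omega+\delta\nu}{N}-c_1\,.
\]
Combine this with~\eqref{eqn:upper}, divide by $q$, and let $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $\frakb$, the integers $c$ and $k$, and the elements $g'$ as in Proposition~\ref{prop:solid}. Construct $v$ and $w$ from $\frakb$, with $\gamma$ an upper bound for the degrees of the $g'$. By Proposition~\ref{prop:formula}, the assertions in characteristic $p$ hold with
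\[
A_g=\frac{W+\delta\deg g'+\delta c}{N}\qquad\text{and}\qquad B=\frac{\delta}{Nk}\,,
\]
the first assertion being the case $g=g'=1$. Those in characteristic zero follow by~\eqref{eqn:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:equivalence}]
Statement (1) is a special case of (2), and (3) implies (2) by \cite[Theorem~1.3]{MS}. Assume (1). To prove (3), we combine Theorem~\ref{theorem:main} with the argument of~\cite{Mustata}.

By \cite[\S5]{MS}, it suffices to treat varieties over $\bar{\QQ}$, so let $V$ be defined over a number field; we may assume $\dim V\ge1$. Regard $V$ as a smooth projective scheme over $\QQ$. For $p\gg0$, its reduction modulo $p$ is the disjoint union of the reductions at the primes of the number field above $p$. It is therefore enough to find infinitely many $p$ for which Frobenius acts bijectively on the top cohomology of the structure sheaf of $V\modulo p$.

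Embed $V$ in $\PP^n_\QQ$ with codimension $r\ge1$. For $d\gg0$, let $f_1,\dots,f_r$ be general forms of degree $d$ that vanish on $V$, with integer coefficients, and set $f=f_1\cdots f_r$. By Bertini's theorem, on the blow-up of $\PP^n$ along $V$, the strict transforms of the divisors $f_i=0$ and the exceptional divisor have simple normal crossings. Hence the $f_i$ form a regular sequence, and the pair $(\PP^n,\operatorname{div}f)$ is log canonical. Let $g$ be a monomial of degree $rd-n-1$. The exceptional divisor of the blow-up of the origin in affine $(n+1)$-space has log discrepancy
\[
n+1+\deg g-crd\ =\ (1-c)rd
\]
with respect to $c\operatorname{div}f-\operatorname{div}g$. As this blow-up is a line bundle over $\PP^n$, it follows that $g\in\calJ(f^c)$ for each $c<1$, that is, $\lct(f;g)\ge1$.

Apply Theorem~\ref{theorem:main} to $\fraka=(f)$ and these monomials $g$. The multiplier ideals $\calJ(I_w^c)$ are constant for $c$ slightly less than $\lct(I_{w,v};g')$. So (1) and Lemma~\ref{lemma:slice} yield infinitely many primes $p$ such that
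\[
\fpt(I_{w,v}\modulo p;g')\ \ge\ \lct(I_{w,v};g')\qquad\text{ for each }g\,.
\]
For these primes, Theorem~\ref{theorem:main} gives $\fpt(f\modulo p;g)\ge1$ for each $g$, and so
\[
\frakm^{rd-n-1}\ \subseteq\ \tau\big((f\modulo p)^{1-1/p}\big)\,.
\]
By \cite[Proposition~2.3]{Mustata}, this containment implies that Frobenius acts bijectively on $H^{n-1}$ of the structure sheaf of the hypersurface $f=0$ in characteristic $p$. For $p\gg0$ the $f_i$ remain a regular sequence, and then, by \cite[Lemma~2.2]{Mustata}, Frobenius acts bijectively on $H^{n-r}$ of the structure sheaf of every closed subscheme of $f_1=\dots=f_r=0$. One such subscheme is $V\modulo p$, and (3) follows.
\end{proof}

\end{document}
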